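\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{deff}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mcm}{\mathcal{M}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\Om}{\Omega}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator*{\osc}{osc}

\title[Swarming with Drift: A Short Existence Proof]
{A Short Existence Proof for {\it Proteus Mirabilis} Swarming with Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lauren\c{c}ot and Walker on global weak solutions to an age-structured swarming model with degenerate diffusion and drift. Only scalar equations are solved, and the compactness of the approximations follows from one modulus of continuity. No entropy condition on the initial data is needed.
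\end{abstract}

\maketitle

\section{Introduction}

Colonies of the bacterium {\it Proteus mirabilis} spread over a solid surface in concentric rings. Short {\it swimmer} cells divide but stay in place, and some of them turn into elongated {\it swarmer} cells. These grow with age, migrate collectively where their biomass is large enough, and finally break up into swimmers again.

An age-structured description of this cycle goes back to \cite{ES} and was developed in \cite{Ayati,MKK}. In the version due to Lauren\c{c}ot and Walker \cite{LW}, the swarmer density $u(t,a,x)$ and the swimmer density $v(t,x)$ satisfy, for time $t>0$, age $a>0$, and position $x\in\Om$,
\begin{align}
\partial_t u+\partial_a u&=\divv\big(D(\Lambda)\nabla u+u\,E(\Lambda,v)\nabla\Lambda\big)-\mu(a)u\ ,\label{1}\\
\partial_t v&=\big(g(v)-\xi(v)\big)v+\int_0^\infty b(a)\mu(a)\,u\,\rd a\ ,\label{2}\\
\Lambda&=\int_0^\infty\lambda(a)\,u\,\rd a\ ,\label{3}
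\end{align}
together with
\begin{gather}
u|_{a=0}=\xi(v)v\ ,\qquad D(\Lambda)\partial_\nu u+u\,E(\Lambda,v)\partial_\nu\Lambda=0\ \text{ on }\partial\Om\ ,\label{4}\\
u|_{t=0}=u^0\ ,\qquad v|_{t=0}=v^0\ .\label{5}
\end{gather}
The set $\Om\subset\R^N$ is open, bounded, and smooth, with outer normal $\nu$, and $\nabla$, $\divv$, $\Delta$ act on $x$. The function $\Lambda$ is the motile biomass, and $g$, $\xi$, $\mu$ are the rates of growth, differentiation, and dedifferentiation. Both $D$ and $E$ may vanish at $\Lambda=0$.

For $E\equiv0$, solutions were constructed in \cite{Frenod} for non-degenerate $D$ and in \cite{MMNP} for degenerate $D$. With drift, global weak solutions were obtained in \cite{LW}, and we know of no other proof. There the age is discretized, a viscosity and a cut-off are added, and the resulting system is solved by Amann's theory \cite{Amann93}. A stopping time removes the cut-off, and a second-order estimate removes the viscosity. Compactness comes from an entropy inequality, a tail estimate, and an Aubin--Lions argument for nonlinear functions of the age averages of $u$.

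The aim of this note is to do without these steps. The spatial operator in \eqref{1} does not involve $a$. Hence any age average of $u$ is the value, at the given time, of a solution $z$ to
$$
\partial_t z=\divv\big(D(\Lambda)\nabla z+z\,E(\Lambda,v)\nabla\Lambda\big)+f
$$
with bounded $f$, and $|z|\le C\Lambda$ by comparison. All these functions $z$ share a modulus of continuity: where $\Lambda$ is small, so is $z$, and elsewhere the equations are uniformly parabolic. Along a sequence of approximations, the age averages therefore converge uniformly, and then so does $v$. As the modulus does not depend on the weight in the average, it also makes $u$ uniformly integrable. To construct approximations we delay the coupling terms, after which the equations can be solved one at a time. The cited results that enter the proof are textbook facts on scalar, uniformly parabolic equations.

The ingredients have well-known sources. Integration along characteristics with an evolution system is used in \cite{MMNP,Walker,Webb}. Solving first for the total population goes back to \cite{BI}, and the delay is Tonelli's classical device. From \cite{LW} we keep the treatment of $\Lambda$ as a separate unknown, the Gronwall argument for its $L_\infty$-bound, and the way the limit is taken in the drift term. Lemma~\ref{Lalt} follows De Giorgi's method, in the spirit of the continuity theorems \cite{DiB,Sacks} for equations of porous medium type. The step from $\Lambda$ to $z$ is Campanato's comparison argument \cite{Camp}; see \cite{Amann89,Le} for related regularity results on non-degenerate triangular systems.

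\begin{rem}
A continuity estimate is implicit in the theorem itself, since weak solutions are required to satisfy $v\in\mcc^1([0,T];L_\infty(\Om))$. For $\lambda=b=e^a$, $\mu=E=1$, $g=\xi=0$, and $D(r)=r$, the system gives $\partial_tv=\Lambda$ and $\partial_t\Lambda=\Delta\Lambda^2$. The requirement then says that a solution of the porous medium equation is continuous in time with values in $L_\infty(\Om)$. The compactness argument in the arXiv version of \cite{LW} shows that $\partial_tv$ is bounded, but does not address this continuity. The proof below includes it.
\end{rem}

\section{Existence}

We work under the hypotheses of \cite{LW}:
\begin{itemize}
\item[$(h_1)$] $\xi,g\in L_\infty(\R)\cap\mcc^1(\R)$, with $\xi=0$ on $(-\infty,0]$ and $0\le\xi\le g$ on $[0,\infty)$.
\item[$(h_2)$] $b\in\mcc^1([0,\infty))$ is non-decreasing and unbounded, $b(0)=1$, and, for some $B_0>0$, we have $b(a+\alpha)\le(1+B_0\alpha)b(a)$ whenever $a>0$ and $0<\alpha<1$.
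\item[$(h_3)$] $\lambda\in\mcc^1([0,\infty))$, $\ell_0:=\inf\lambda>0$, and, for some $L_0>0$, we have $\lambda(a')\le(1+L_0|a'-a|)\lambda(a)$ whenever $a,a'>0$ and $|a'-a|<1$.
\item[$(h_4)$] $0\le\mu\in L_\infty(0,\infty)$, and $\mu b\le\beta_0\lambda\le\beta_0^2b$ for some $\beta_0>1$.
\item[$(h_5)$] $D\in\mcc^2(\R)$ is non-decreasing, and positive on $(0,\infty)$. The integral $\zeta_1(r):=\int_0^r(D(s)/s)^{1/2}\rd s$ is finite, and $D'/\zeta_1'\in\mcc([0,\infty))$.
\item[$(h_6)$] $0\le E\in\mcc^3(\R^2)$. For some $\zeta_2\in\mcc^1(\R)$ with $\zeta_2(0)=0$ and $\zeta_2'>0$ on $(0,\infty)$, we have $E/\zeta_2'\in\mcc([0,\infty)^2)$ and, for each $R>0$,
$$
\kappa_2(R)\,\zeta_2'(r)^2\le E(r,s)\le\kappa_3(R)\,\zeta_2'(r)\ ,\qquad r,s\in[0,R]\ ,
$$
with positive constants $\kappa_2(R)$ and $\kappa_3(R)$.
\end{itemize}

\begin{deff}\label{D}
Let $u,v\ge0$ and let $\Lambda$ be given by \eqref{3}. We call $(u,v)$ a global weak solution to \eqref{1}--\eqref{5} if the following holds for every $T>0$. First,
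\begin{gather*}
u\in L_\infty\big(0,T;L_1((0,\infty)\times\Om;b(a)\rd a\rd x)\big)\ ,\qquad v\in\mcc^1([0,T];L_\infty(\Om))\ ,\\
\Lambda\in L_\infty((0,T)\times\Om)\ ,\qquad \zeta_1(\Lambda),\,\zeta_2(\Lambda)\in L_2(0,T;W_2^1(\Om))\ .
\end{gather*}
Second, $v(0)=v^0$ and \eqref{2} holds almost everywhere. Third, with
$$
d:=D(\Lambda)\ ,\qquad \mathbf V:=\frac{E(\Lambda,v)}{\zeta_2'(\Lambda)}\nabla\zeta_2(\Lambda)-\frac{D'(\Lambda)}{\zeta_1'(\Lambda)}\nabla\zeta_1(\Lambda)\ ,
$$
every compactly supported $\vp\in\mcc^2([0,T)\times[0,\infty)\times\bar\Om)$ with $\partial_\nu\vp=0$ on $\partial\Om$ satisfies
\begin{equation}\label{weak}
\begin{split}
0={}&\int_0^T\!\!\int_\Om\int_0^\infty(\partial_t\vp+\partial_a\vp-\mu\vp+d\,\Delta\vp)\,u\,\rd a\rd x\rd t\\
&-\int_0^T\!\!\int_\Om\mathbf V\cdot\Big(\int_0^\infty u\,\nabla\vp\,\rd a\Big)\rd x\rd t\\
&+\int_0^T\!\!\int_\Om\vp(t,0,x)\,\xi(v)v\,\rd x\rd t+\int_\Om\int_0^\infty\vp(0,a,x)\,u^0\,\rd a\rd x\ .
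\end{split}
\end{equation}
\end{deff}

This is \cite[Definition~2.1]{LW}. As in the proof given there, test functions need not vanish at $a=0$.

\begin{thm}\label{T}
Assume $(h_1)$--$(h_6)$ and $p>N$. Let $u^0,v^0\ge0$ satisfy $v^0\in W_p^1(\Om)$ and
$$
u^0\in L_1\big((0,\infty)\times\Om;b(a)\rd a\rd x\big)\cap L_1\big((0,\infty),W_p^1(\Om);\lambda(a)\rd a\big)\ .
$$
Then \eqref{1}--\eqref{5} has a global weak solution, for which $\Lambda$, $v$, and $\partial_tv$ are continuous on $[0,\infty)\times\bar\Om$.
\end{thm}

This contains \cite[Theorem~2.2]{LW}, where $u^0\ln u^0$ is also assumed to be integrable with weight $\lambda$. We fix $\gamma\in(0,1-N/p)$, so that $W_p^1(\Om)\hookrightarrow\mcc^\gamma(\bar\Om)$.

\section{A Regularized Problem}

From now on, parabolic equations carry the no-flux boundary condition and are meant in the weak sense. Thus solutions lie in $\mcc([0,T];L_2(\Om))\cap L_2(0,T;W_2^1(\Om))$, and test functions need not vanish on $\partial\Om$. We put
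$$
c:=L_0+\|\mu\|_\infty\ ,\qquad k:=\lambda'+(c-\mu)\lambda\ ,\qquad \Pi(a):=e^{-\int_0^a\mu}\ ,
$$
and $\Lambda^0:=\int_0^\infty\lambda u^0\,\rd a$. Since $|\lambda'|\le L_0\lambda$ by $(h_3)$,
\begin{equation}\label{weights}
0\le k\le2c\lambda\ ,\qquad \lambda(a+t)\le e^{ct}\lambda(a)\quad\text{for }a,t\ge0\ .
\end{equation}
Age averages are denoted by
$$
\mcm_\chi(t):=\int_0^\infty\chi(a)\,u(t,a)\,\rd a\quad\text{for }t\ge0\ ,\qquad\mcm_\chi(t):=0\quad\text{for }t<0\ .
$$

Let $\ve\in(0,1)$. We regard $\Lambda$ as an unknown of its own, and set $B:=\xi(v)v$ and
$$
\mcl y:=\partial_ty-\divv(d\,\nabla y+y\,q\,\nabla\Lambda)\ ,\qquad d:=D(\Lambda)+\ve\ ,\qquad q:=\frac{E(\Lambda,v)}{1+\ve^2|\nabla\Lambda|}\ .
$$
If $v$ and $\Lambda$ are bounded and non-negative, then $\mcl$ is a uniformly parabolic linear operator with bounded coefficients. So $\mcl y=f$ is uniquely solvable for square integrable data \cite[Ch.~III]{LSU}. The solution is given by Duhamel's formula
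$$
y(t)=U(t,0)y(0)+\int_0^tU(t,s)f(s)\,\rd s\ ,
$$
where $U$ is a strongly continuous evolution system on $L_2(\Om)$. Testing with $y_-$ and with $1$ shows that $U(t,s)$ preserves positivity and integrals. Hence it is a contraction for the $L_1$-norm.

The regularized problem asks for non-negative $(u,v,\Lambda)$, with $v$ and $\Lambda$ bounded on bounded time intervals, such that
\begin{align}
\partial_tv&=(g-\xi)(v)\,v+\mcm_{b\mu}(t-\ve)\ ,\qquad v(0)=v^0\ ,\label{Rv}\\
(\mcl+c)\Lambda&=\lambda(0)B+\mcm_k(t-\ve)\ ,\qquad\Lambda(0)=\Lambda^0+\ve\ ,\label{RL}\\
u(t,a)&=\begin{cases}\Pi(a)\,U(t,t-a)B(t-a)\ ,&a<t\ ,\\[2pt]
\Pi(a)\,\Pi(a-t)^{-1}\,U(t,0)u^0(a-t)\ ,&a>t\ .\end{cases}\label{Ru}
\end{align}
Formula \eqref{Ru} says that the cohort $y_\sigma(t):=u(t,t-\sigma)$, $t\ge\max\{\sigma,0\}$, solves
\begin{equation}\label{cohort}
\mcl y_\sigma+\mu(t-\sigma)y_\sigma=0\ ,
\end{equation}
with $y_\sigma(\sigma)=B(\sigma)$ if $\sigma>0$ and $y_\sigma(0)=u^0(-\sigma)$ if $\sigma<0$.

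\subsection{Global Existence}

We begin with the representation of the age averages. It requires no smoothness of the weight.

\begin{lem}\label{Lz}
Let $(u,v,\Lambda)$ solve \eqref{Rv}--\eqref{Ru} on $[0,T]$. Let $\chi$ be measurable with $|\chi|\le\lambda$, and extend $\chi\Pi$ by zero to $(-\infty,0)$. For $\tau\in[0,T]$ define $z_\tau$ by
$$
\mcl z_\tau=(\chi\Pi)(\tau-t)\,B(t)\ ,\qquad z_\tau(0)=\int_0^\infty\frac{(\chi\Pi)(a+\tau)}{\Pi(a)}\,u^0(a)\,\rd a\ .
$$
Then $\mcm_\chi(\tau)=z_\tau(\tau)$, and $|z_\tau(t)|\le e^{2cT}\Lambda(t)$ for $t\in[0,T]$.
\end{lem}

\begin{proof}
Integrating \eqref{Ru} against $\chi$ gives Duhamel's formula for $z_\tau(\tau)$. Next,
$$
|z_\tau(t)|\le e^{cT}\Big(U(t,0)\Lambda^0+\lambda(0)\int_0^tU(t,s)B(s)\,\rd s\Big)\le e^{2cT}\Lambda(t)\ .
$$
The first inequality uses \eqref{weights} and the monotonicity of $\Pi$. The second uses Duhamel's formula for \eqref{RL} and $\mcm_k\ge0$.
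\end{proof}

\begin{prop}\label{Pex}
Problem \eqref{Rv}--\eqref{Ru} has a solution on $[0,\infty)$. If $G$ denotes the right-hand side of the equation in \eqref{RL}, then
\begin{equation}\label{maxp}
\ve e^{-ct}\le\Lambda(t)\le\|\Lambda^0\|_\infty+1+\int_0^t\|G(s)\|_\infty\,\rd s\ .
\end{equation}
\end{prop}

\begin{proof}
Suppose that a solution is known up to time $n\ve$, where $n\ge0$. By Lemma~\ref{Lz}, $(h_4)$, and \eqref{weights}, the delayed terms are then known, bounded, and non-negative up to time $(n+1)\ve$. On this longer interval, the ordinary differential equation \eqref{Rv} has a bounded solution $v\ge0$ by $(h_1)$.

Now \eqref{RL} is a scalar equation $\partial_t\Lambda+c\Lambda=\divv\mathbf a(t,x,\Lambda,\nabla\Lambda)+G$ with given bounded $G\ge0$ and
$$
\mathbf a(t,x,r,\eta):=(D(r)+\ve)\,\eta+r\,E(r,v(t,x))\,\frac{\eta}{1+\ve^2|\eta|}\ .
$$
Replace $r$ by $\min\{r_+,R\}$ on the right. Then $\mathbf a$ is a Carath\'eodory function, strongly monotone in $\eta$, with $|\mathbf a|\le C|\eta|$. Such equations have a weak solution for all square integrable data \cite[Ch.~3]{Lions}, so $\Lambda$ can be continued up to time $(n+1)\ve$. The maximum principle gives \eqref{maxp}, and thus the truncation is inactive for large $R$. Finally, \eqref{Ru} defines $u\ge0$.
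\end{proof}

\subsection{Uniform Bounds}

Constants $C(T)$ do not depend on $\ve$. We write
$$
\mathbf W:=\frac{\nabla\zeta_2(\Lambda)}{1+\ve^2|\nabla\Lambda|}\ ,\qquad\text{so that}\qquad q\,\nabla\Lambda=\frac{E(\Lambda,v)}{\zeta_2'(\Lambda)}\,\mathbf W\ .
$$

\begin{lem}\label{Lb}
For $0\le t\le T$,
\begin{gather}
\|\Lambda(t)\|_\infty+\|v(t)\|_\infty+\|\mcm_\lambda(t)\|_\infty\le C(T)\ ,\label{b1}\\
\int_0^T\!\!\int_\Om\big(|\nabla\zeta_1(\Lambda)|^2+|\mathbf W|^2+\ve|\nabla\Lambda|^2\big)\,\rd x\rd t\le C(T)\ ,\label{b2}\\
\|\Lambda(t)-\mcm_\lambda(t)\|_1\le\ve|\Om|+\int_0^T\|\mcm_k(s-\ve)-\mcm_k(s)\|_1\,\rd s\ .\label{b3}
\end{gather}
\end{lem}

\begin{proof}
Put $h(t):=\sup_{s\le t}(\|\Lambda(s)\|_\infty+\|v(s)\|_\infty)$. Lemma~\ref{Lz}, \eqref{Rv}, and \eqref{maxp} give $h(t)\le C(T)(1+\int_0^th)$. Gronwall's lemma and Lemma~\ref{Lz} then yield \eqref{b1}.

We next test \eqref{RL} with $\ln\Lambda$. Since $G\ge0$, the function $(G-c\Lambda)\ln\Lambda$ is bounded from above by $C(T)$, so
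$$
\int_0^T\!\!\int_\Om\Big(\frac{D(\Lambda)+\ve}{\Lambda}+q\Big)|\nabla\Lambda|^2\,\rd x\rd t\le C(T)\ .
$$
By $(h_5)$, $(h_6)$, and \eqref{b1}, this implies \eqref{b2}.

Finally, \eqref{cohort} gives $(\mcl+c)\big(\lambda(t-\sigma)y_\sigma\big)=k(t-\sigma)y_\sigma$. Integrating the corresponding Duhamel formula over $\sigma<t$, we find
$$
\mcm_\lambda(t)=e^{-ct}U(t,0)\Lambda^0+\int_0^te^{-c(t-s)}U(t,s)\big(\lambda(0)B(s)+\mcm_k(s)\big)\,\rd s\ .
$$
Subtracting this from Duhamel's formula for \eqref{RL} and using the $L_1$-contraction property, we obtain \eqref{b3}.
\end{proof}

\section{Passing to the Limit}

\subsection{A Modulus of Continuity}

The following estimate involves neither the age variable nor $\ve$.

\begin{prop}\label{Pc}
Let $K\ge1$, and let $\Lambda$ and $z$ solve
$$
\partial_t\Lambda=\divv\big((d+\Lambda q)\nabla\Lambda\big)+F\ ,\qquad\partial_tz=\divv(d\,\nabla z+z\,q\,\nabla\Lambda)+f
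$$
in $(0,T)\times\Om$, with measurable coefficients and $\inf d>0$. Assume that
$$
0\le\Lambda,q\le K\ ,\qquad D(\Lambda)\le d\le K\ ,\qquad|z|\le K\Lambda\ ,\qquad|F|,|f|\le K\ ,
$$
and that $\Lambda(0)$ and $z(0)$ have norm at most $K$ in $\mcc^\gamma(\bar\Om)$. Then $z$ has a modulus of continuity $\omega$ on $[0,T]\times\bar\Om$ that depends only on $K$, $\gamma$, $D$, and $\Om$.
\end{prop}

Solutions are continued to $t<0$ by their initial values, and $\sup$, $\inf$, $\osc$ ignore null sets. For $P=(t_0,x_0)$ with $t_0\le T$ and $x_0\in\bar\Om$, let
$$
Q_r=Q_r(P):=(t_0-r^2,t_0)\times\{x\in\Om:|x-x_0|<r\}\ .
$$
All radii are less than a small number $r_\Om\le1$ depending only on $\Om$, and $|Q_r|$ is comparable to $r^{N+2}$. We use two classical facts on linear equations with a measurable coefficient $1/K\le A\le K$. Their constants depend only on $K$, $\gamma$, $\Om$, and the parameter shown.

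\smallskip
\noindent{\bf(H)} {\it H\"older estimate} \cite[Ch.~III, Thms.~8.1 and 10.1]{LSU}. There are $\alpha\in(0,\gamma]$ and $C$ with the following property. Let $\partial_ty=\divv(A\nabla y)+f$ in $Q_r\cap\{t>0\}$, where $|f|\le K$, $\|y(0)\|_{\mcc^\gamma}\le K$, and $\int_{Q_r}y^2\le Kr^{N+2}$. Then
$$
\osc_{Q_\rho}y\le C(\rho/r)^\alpha\ ,\qquad\rho\le r/2\ .
$$

\noindent{\bf(W)} {\it Weak Harnack inequality} \cite{Moser}, \cite[Thm.~1.2]{Tru}. Let $y\ge0$ be bounded with $\partial_ty\ge\divv(A\nabla y)-K$ in $Q_r$, and let $0<\theta<1/4$. Then
$$
\int_{Q_{r/2}\cap\{t<t_0-2\theta^2r^2\}}y\ \le\ C(\theta)\,r^{N+2}\Big(\inf_{Q_{\theta r}}y+r^2\Big)\ .
$$

\noindent The references treat cylinders away from $\partial\Om$ and allow matrix coefficients. The no-flux case reduces to this one: flatten $\partial\Om$ by a map $(x',x_N)\mapsto(x',x_N-h(x'))$, which has Jacobian one, and reflect evenly.

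In the rest of this subsection we fix $\delta\in(0,1)$. Constants may depend on $\delta$, $K$, $\gamma$, $D$, and $\Om$ only. We first separate the degenerate region from the uniformly parabolic one.

\begin{lem}\label{Lalt}
Under the assumptions of Proposition~\ref{Pc}, there is a constant $R>0$ such that, for each $P\in[0,T]\times\bar\Om$, either $\Lambda\le5\delta$ in $Q_R(P)$ or $\Lambda\ge\delta$ in $Q_R(P)$.
\end{lem}

\begin{proof}
Put $A:=d+\Lambda q$. We first dispose of the initial time. Smooth functions $\psi$ with $\partial_\nu\psi=0$ are dense in $\mcc(\bar\Om)$, and $\Lambda(0)$ ranges over a compact subset of this space. So one of them satisfies $\|\psi-\Lambda(0)\|_\infty\le\delta$ and $\|\Delta\psi\|_\infty\le C$. Let $y$ solve the linear equation
\begin{equation}\label{y}
\partial_ty=\divv(A\nabla y)+F\ ,\qquad y(0)=\psi-2\delta\ .
\end{equation}
By the maximum principle, $\Lambda-3\delta\le y\le\Lambda-\delta$. With $A:=D(\delta)$ and $F:=-D(\delta)\Delta\psi$ for $t<0$, the equation holds in $(-1,T)\times\Om$, and
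$$
|y|+|F|+A\le C\ ,\qquad A\ge D(\delta)\quad\text{on }\{y>0\}\ .
$$
Let $R:=\theta^J\bar r$, where $\theta\in(0,1/4)$, $J\in\N$, and $\bar r<r_\Om$ are chosen below. Put $M(r):=\sup_{Q_r}y$. It suffices to show that $M(R)>2\delta$ implies $y\ge0$ in $Q_R$.

Assume $M(R)>2\delta$. Since $M$ is monotone and bounded, one of the radii $r=\theta^j\bar r$, $0\le j<J$, satisfies $M(r)-M(\theta r)\le C/J$. The function $w:=M(r)-\max\{y,\delta\}$ is non-negative in $Q_r$. Being a concave Lipschitz function of $y$, it satisfies $\partial_tw\ge\divv(A\nabla w)-C$. Here $A$ may be replaced by $\max\{A,D(\delta)\}$, because $\nabla w=0$ on $\{y\le\delta\}$. Moreover $w\ge\delta$ on $\{y<\delta\}$, and $\inf_{Q_{\theta r}}w\le C/J$. Thus (W) gives
\begin{equation}\label{Y0}
r^{-N-2}\,\big|\{y<\delta\}\cap Q_{r/2}\big|\le C\theta^2+C(\theta)\big(J^{-1}+\bar r^2\big)\ .
\end{equation}

We now run De Giorgi's iteration on levels between $0$ and $\delta$. Let
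$$
\delta_n:=2^{-n}\delta\ ,\quad r_n:=(1+2^{-n})\frac r4\ ,\quad S_n:=\{y<\delta_n\}\cap Q_{r_n}\ ,\quad Y_n:=\frac{|S_n|}{r^{N+2}}\ .
$$
Choose cut-offs $0\le\vartheta_n\le1$ that equal one on $Q_{r_{n+1}}$, vanish for $t\le t_0-r_n^2$ and for $|x-x_0|\ge r_n$, and satisfy $|\partial_t\vartheta_n|+|\nabla\vartheta_n|^2\le C4^nr^{-2}$. Testing \eqref{y} with $-(\delta_n-y)_+\vartheta_n^2$ and using Young's inequality, we get
$$
\sup_{t<t_0}\int_\Om(\delta_n-y)_+^2\vartheta_n^2\,\rd x+\int_{S_n}A|\nabla y|^2\vartheta_n^2\le C4^nr^NY_n\ .
$$
The gradient of $y_n:=(\delta_n-y_+)_+\vartheta_n$ involves $\nabla y$ only where $0<y<\delta_n$, and there $A\ge D(\delta)$. The parabolic Sobolev inequality \cite[Ch.~II, \S3]{LSU} on $(t_0-1,t_0)\times\Om$ therefore yields
$$
\|y_n\|_{L_{2+4/N}}^2\le C\Big(\sup_{t<t_0}\|y_n(t)\|_2^2+\|\nabla y_n\|_{L_2}^2\Big)\le C4^nr^NY_n\ .
$$
Since $y_n\ge\delta_{n+1}$ on $S_{n+1}$, it follows that $Y_{n+1}\le(C16^nY_n)^{1+2/N}$. By induction, $Y_n$ tends to zero geometrically if $Y_0$ is below a threshold that does not depend on $\theta$, $J$, $\bar r$. By \eqref{Y0}, we achieve this by taking first $\theta$ small, then $J$ large and $\bar r$ small. Hence $y\ge0$ in $Q_{r/4}\supset Q_R$.
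\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pc}]
It suffices to find a constant $\rho>0$ such that $\osc_{Q_\rho(P)}z\le10K\delta$ for all $P\in[0,T]\times\bar\Om$. In the first case of Lemma~\ref{Lalt} any $\rho\le R$ will do, since $|z|\le K\Lambda$. So assume that $\Lambda\ge\delta$ in $Q_R(P)$, whence $d\ge D(\delta)$ in $Q_R(P)\cap\{t>0\}$.

Consider cylinders with vertex $P'$ in the closure of $Q_{R/2}(P)$, and let $r\le R/8$. Applying (H) to $\Lambda$ in $Q_{R/2}(P')\subset Q_R(P)$ gives $\osc_{Q_{2r}}\Lambda\le Cr^\alpha$. We test the equation for $\Lambda$ with $(\Lambda-\inf_{Q_{2r}}\Lambda)\vartheta^2$, where $\vartheta$ is a cut-off between $Q_r$ and $Q_{2r}$ as above. The terms coming from $\vartheta$, from $F$, and possibly from $t=0$ are at most $Cr^{N+2\alpha}$, so
$$
\int_{Q_r\cap\{t>0\}}|\nabla\Lambda|^2\le Cr^{N+2\alpha}\ .
$$
The drift is thus a small perturbation. Indeed, let $y$ solve
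$$
\partial_ty=\divv\big(\max\{d,D(\delta)\}\nabla y+\mathbf 1_{Q_r}\,z\,q\,\nabla\Lambda\big)\quad\text{in }(0,T)\times\Om\ ,\qquad y(0)=0\ .
$$
Testing with $y$ gives $\sup_t\|y(t)\|_2^2\le Cr^{N+2\alpha}$. In $Q_r\cap\{t>0\}$ we have $\partial_t(z-y)=\divv(d\,\nabla(z-y))+f$, so (H) applies to $z-y$. Writing $\bar z_\rho(P')$ for the mean of $z$ over $Q_\rho(P')$, we obtain, for $\rho\le r/2$,
$$
\rho^{-N-2}\int_{Q_\rho(P')}|z-\bar z_\rho(P')|^2\le C(\rho/r)^{2\alpha}+C\rho^{-N}r^{N+2\alpha}\ .
$$
For small $\rho$, define $r$ by $\rho=r^{1+\alpha/N}$. The right-hand side becomes $C(r^{2\alpha^2/N}+r^\alpha)$, which is at most $C\rho^{2\beta}$ for a constant $\beta>0$.

In particular $|\bar z_\rho(P')-\bar z_{\rho/2}(P')|\le C\rho^\beta$. Summing over dyadic radii gives $|z(P')-\bar z_\rho(P')|\le C\rho^\beta$ for almost every $P'$. If $P'\in Q_\rho(P)$, then $Q_\rho(P')\subset Q_{2\rho}(P)$, so that also $|\bar z_\rho(P')-\bar z_{2\rho}(P)|\le C\rho^\beta$. Hence $\osc_{Q_\rho(P)}z\le C\rho^\beta$, which is below $10K\delta$ for small $\rho$.
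\end{proof}

\subsection{Compactness Estimates}

We now mark with an index $\ve$ the solution from Proposition~\ref{Pex} and the quantities built from it. Since $U$ preserves integrals, \eqref{Ru} and \eqref{b1} give, for $t\le T$,
\begin{equation}\label{mass}
\int_\Om u_\ve(t,a,x)\,\rd x\le m(t,a):=\begin{cases}C(T)\ ,&a<t\ ,\\ \|u^0(a-t)\|_1\ ,&a>t\ .\end{cases}
\end{equation}
As $b(a+t)\le e^{B_0t}b(a)$ by $(h_2)$, the integral $\int_0^\infty b(a)m(t,a)\,\rd a$ is bounded on $[0,T]$. By $(h_4)$, $m$ therefore belongs to
$$
X_T:=L_1\big((0,T)\times(0,\infty)\times\Om;\lambda(a)\rd t\rd a\rd x\big)\ .
$$

\begin{lem}\label{Lcomp}
Let $T>0$ and let $\chi$ be measurable with $|\chi|\le\lambda$. Then $(\Lambda_\ve)$ and $(\mcm_{\chi,\ve})$ are relatively compact in $\mcc([0,T]\times\bar\Om)$, and $(u_\ve)$ is relatively weakly compact in $X_T$.
\end{lem}

\begin{proof}
By \eqref{weights}, the functions $z_\tau$ of Lemma~\ref{Lz} satisfy
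$$
\|z_\tau(0)\|_{W_p^1}\le e^{cT}\int_0^\infty\lambda(a)\|u^0(a)\|_{W_p^1}\,\rd a\ .
$$
In view of that lemma and \eqref{b1}, Proposition~\ref{Pc} applies to $z=\Lambda_\ve$ and to $z=z_\tau$, with $K$ independent of $\ve$, $\tau$, and $\chi$. This settles the claim on $(\Lambda_\ve)$ and gives
\begin{equation}\label{modx}
|\mcm_{\chi,\ve}(\tau,x)-\mcm_{\chi,\ve}(\tau,x')|\le\omega(|x-x'|)\ ,
\end{equation}
where we take $\omega$ non-decreasing. Moreover,
$$
\|\mcm_{\chi,\ve}(\tau)-\mcm_{\chi,\ve}(\tau')\|_1\le|\Om|\,\omega(|\tau-\tau'|)+\|(z_\tau-z_{\tau'})(\tau')\|_1\ .
$$
Put $h(a):=|(\chi\Pi)(a+\tau)-(\chi\Pi)(a+\tau')|$. By the $L_1$-contraction property, the last term is at most
$$
\int_0^\infty\frac{h(a)}{\Pi(a)}\,\|u^0(a)\|_1\,\rd a+C(T)\int_{-T}^0h(a)\,\rd a\ .
$$
This does not depend on $\ve$. It tends to zero as $\tau'\to\tau$ by dominated convergence, since $h\to0$ in $L_{1,\mathrm{loc}}(\R)$ and $h/\Pi\le2e^{cT}\lambda$ on $(0,\infty)$. So the maps $\tau\mapsto\mcm_{\chi,\ve}(\tau)$ are equicontinuous into $L_1(\Om)$. By \eqref{b1} and \eqref{modx}, their values lie in a fixed compact subset of $\mcc(\bar\Om)$. They are therefore equicontinuous into $\mcc(\bar\Om)$, and the Arzel\`a--Ascoli theorem applies.

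Next, the norm of $L_1((0,\infty);\lambda(a)\rd a)$ is the supremum of the integrals against a countable family of weights $|\chi|\le\lambda$. As $\omega$ does not depend on $\chi$, \eqref{modx} implies, for each $t$ and almost all $x,x'$,
$$
\int_0^\infty\lambda(a)\,|u_\ve(t,a,x)-u_\ve(t,a,x')|\,\rd a\le\omega(|x-x'|)\ .
$$
Averaging over $x'\in\Om$ with $|x'-x|<r$ and using \eqref{mass}, we obtain
$$
\big\|(u_\ve-Cr^{-N}m)_+\big\|_{X_T}\le T\,|\Om|\,\omega(r)\ .
$$
Thus, up to an arbitrarily small error in norm, the non-negative functions $u_\ve$ are dominated by one element of $X_T$. The Dunford--Pettis theorem completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{T}}

\begin{proof}
By Lemma~\ref{Lcomp} and a diagonal argument, there is a sequence $\ve\to0$ such that, for every $T$, we have $u_\ve\rightharpoonup u\ge0$ in $X_T$ and $\Lambda_\ve\to\Lambda$ in $\mcc([0,T]\times\bar\Om)$. The bound \eqref{mass} passes to $u$ and gives the integrability required in Definition~\ref{D}.

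Let $\mcm_\chi$ now denote the averages of $u$. If $\chi/\lambda$ is bounded, then $\mcm_{\chi,\ve}\to\mcm_\chi$ weakly in $L_1((0,T)\times\Om)$, and hence in $\mcc([0,T]\times\bar\Om)$ by Lemma~\ref{Lcomp}. Consequently,
\begin{equation}\label{delay}
\int_0^T\|\mcm_{\chi,\ve}(s-\ve)-\mcm_\chi(s)\|_\infty\,\rd s\longrightarrow0\ .
\end{equation}
With $\chi=k$, we deduce from \eqref{b3} that $\Lambda=\mcm_\lambda$, which is \eqref{3}.

Since $\mcm_{b\mu}$ is continuous and non-negative, \eqref{2} has a non-negative solution $v\in\mcc^1([0,\infty);\mcc(\bar\Om))$ with $v(0)=v^0$. By \eqref{Rv}, \eqref{b1}, Gronwall's lemma, and \eqref{delay} with $\chi=b\mu$, we have $v_\ve\to v$ uniformly on $(0,T)\times\Om$.

Next, $\zeta_j(\Lambda_\ve)\to\zeta_j(\Lambda)$ uniformly for $j=1,2$. The difference $|\nabla\zeta_2(\Lambda_\ve)-\mathbf W_\ve|$ is at most $C(T)\ve^2|\nabla\Lambda_\ve|^2$, so it tends to zero in $L_1$ by \eqref{b2}. The other two bounds in \eqref{b2} then show that $\zeta_j(\Lambda)\in L_2(0,T;W_2^1(\Om))$, and that $\nabla\zeta_1(\Lambda_\ve)\rightharpoonup\nabla\zeta_1(\Lambda)$ and $\mathbf W_\ve\rightharpoonup\nabla\zeta_2(\Lambda)$ in $L_2((0,T)\times\Om)$. As $E/\zeta_2'$ and $D'/\zeta_1'$ are continuous,
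$$
\mathbf V_\ve:=\big(q_\ve-D'(\Lambda_\ve)\big)\nabla\Lambda_\ve=\frac{E(\Lambda_\ve,v_\ve)}{\zeta_2'(\Lambda_\ve)}\mathbf W_\ve-\frac{D'(\Lambda_\ve)}{\zeta_1'(\Lambda_\ve)}\nabla\zeta_1(\Lambda_\ve)
$$
converges weakly to $\mathbf V$ in $L_2((0,T)\times\Om)$.

Finally, let $\vp$ be as in Definition~\ref{D}. We test \eqref{cohort} with $\vp(t,t-\sigma,x)$, integrate the diffusion term by parts once more using $\partial_\nu\vp=0$, and integrate over $\sigma$. The result is \eqref{weak} with $(u_\ve,v_\ve,d_\ve,\mathbf V_\ve)$ in place of $(u,v,d,\mathbf V)$. In this identity, $d_\ve\to D(\Lambda)$ and $v_\ve\to v$ uniformly, while $u_\ve$ and $\mathbf V_\ve$ converge weakly. Furthermore,
$$
\int_0^\infty u_\ve\nabla\vp\,\rd a\longrightarrow\int_0^\infty u\,\nabla\vp\,\rd a\quad\text{in }L_\infty((0,T)\times\Om)\ .
$$
Indeed, each component of $\nabla\vp$ is a uniform limit of finite sums of products $\psi(t,x)\chi(a)$ of bounded continuous functions. The convergence holds for such products, and $\int_0^\infty(u_\ve+u)\,\rd a\le C(T)/\ell_0$ by \eqref{b1}. We may thus let $\ve\to0$ in every term and obtain \eqref{weak}.
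\end{proof}

\end{document}
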